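\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[margin=1.3in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fp}{\mathbb{F}_p}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\hat}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Generalised Fermat equations: a short proof]{A short proof of partition regularity for generalised Fermat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $r,\alpha,\beta,\gamma\in\N$. Lindqvist proved that every $r$-colouring of $\fp$ has at least $c_{r,\alpha,\beta,\gamma}\,p^2$ monochromatic solutions to $x^\alpha+y^\beta=z^\gamma$, where $c_{r,\alpha,\beta,\gamma}>0$ does not depend on the prime $p$. We give a short, self-contained proof, consisting of one Fourier computation and the pigeonhole principle. It needs no regularity lemma, handles all exponents with a single iteration, and gives an explicit constant.
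\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Throughout, $p$ is a prime and $\alpha,\beta,\gamma$ are positive integers. This note concerns monochromatic solutions in $\fp=\Z/p\Z$ to
\begin{equation}\label{square}
x+y=z^2
\end{equation}
and, more generally, to
\begin{equation}\label{fermat}
x^\alpha+y^\beta=z^\gamma.
\end{equation}
Csikv\'ari, Gyarmati and S\'ark\"ozy \cite{cgs} asked the following about each of these equations, and settled the case $\alpha=\beta=\gamma$.

\begin{question}
If $p$ is large, must every $r$-colouring of $\fp$ admit a monochromatic solution in which $x,y,z$ are not all equal?
\end{question}

Lindqvist \cite[Theorems 1.1 and 1.2]{lindqvist} gave a positive answer in a strong counting form. Our purpose is to give a short proof of that result.

\begin{thm}[Lindqvist]\label{thm:main}
Let $r,\alpha,\beta,\gamma\in\N$. There is a constant $c_{r,\alpha,\beta,\gamma}>0$ such that, for every prime $p$, every $r$-colouring of $\fp$ admits at least $c_{r,\alpha,\beta,\gamma}\,p^2$ monochromatic solutions $(x,y,z)$ to \eqref{fermat}.
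\end{thm}

At most $p$ solutions have $x=y=z$, so this answers the question. The proof below shows in addition that one may take
\begin{equation}\label{constant}
c_{r,\alpha,\beta,\gamma}=(4rK^4)^{-2^K5^r},\qquad K=\max\{\alpha,\beta,\gamma\}.
\end{equation}

It is not enough to look at the largest colour class, since sets of positive density can avoid \eqref{square} altogether \cite{cgs}. Chow, Lim and Mudgal \cite{clm} have shown that the density threshold for \eqref{square} is $1/8$, so for that equation density alone suffices for up to seven colours.

The proof in \cite{lindqvist} is the only earlier proof of the whole theorem that we know of. It follows the method of Green and Sanders \cite{green-sanders}. A regularity lemma models the colour classes by functions on a torus, a counting lemma turns \eqref{fermat} into a linear problem there, and this problem is solved by one of three Ramsey lemmas, according to which exponents coincide. We use none of these steps, and work directly with subsets of the colour classes.

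Our argument descends from Schur's original iteration \cite{schur}, in which one passes to smaller and smaller difference sets. Bergelson \cite{bergelson} proved that $x-y=z^2$ is partition regular over $\N$, and the closest predecessor of our iteration is Sanders's quantitative proof of this \cite{sanders}, which intersects translates of colour classes. Ackelsberg and Bergelson \cite{ab} treat equations $P(x)-P(y)=Q(z)$ over finite fields by combining Bergelson's technique with exponential sums and ultraproducts. Our way of finishing, by building monochromatic sets until a colour repeats, is a form of colour focusing; compare Moreira \cite{moreira}.

The equations in \cite{schur,bergelson,sanders,ab} all involve the difference of a set with itself. In general \eqref{fermat} does not, and we must work with the differences $z^\gamma-y^\beta$ for $y,z$ in a set $B$. The new step is to look for elements $x$ such that \emph{both} $x^\alpha$ and $x^\gamma-x^\beta$ are differences of this kind. The first condition gives solutions to \eqref{fermat}. The second lets us select a large set of such $x$ whose own differences are among those of $B$, so that the process can be repeated.

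In \S\ref{sec:count} we define the quantities to be counted. In \S\ref{sec:main} we state a \emph{correlation lemma} and a \emph{focusing lemma} and deduce Theorem \ref{thm:main}. The two lemmas are proved in \S\ref{sec:corr} and \S\ref{sec:focus}.

\subsection*{Notation}
The symbol $\E_x$ stands for $\frac1p\sum_{x\in\fp}$, and $e_p(x)=e^{2\pi ix/p}$. For $B\subset\fp$ we put $B^{(n)}=\{b^n:b\in B\}$. The letter $K$ always denotes $\max\{\alpha,\beta,\gamma\}$. The Fourier transform of $f:\fp\to\C$ is $\hat f(\xi)=\E_xf(x)e_p(-\xi x)$, so that inversion and Parseval's identity read
\[
f(x)=\sum_{\xi\in\fp}\hat f(\xi)e_p(\xi x),\qquad \sum_{\xi\in\fp}|\hat f(\xi)|^2=\E_x|f(x)|^2.
\]

\section{Counting differences and solutions}\label{sec:count}
For $B\subset\fp$ and $t\in\fp$, define
\begin{equation}\label{R}
R_B(t)=\E_u\,1_{B^{(\beta)}}(u)\,1_{B^{(\gamma)}}(u+t).
\end{equation}
Thus $pR_B(t)$ is the number of ways to write $t$ as an element of $B^{(\gamma)}$ minus an element of $B^{(\beta)}$. For $A,B\subset\fp$, define
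\[
T(A,B)=\E_x\,1_A(x)R_B(x^\alpha).
\]
Then $p^2T(A,B)$ is the number of distinct pairs $(x,y^\beta)$ arising from solutions to \eqref{fermat} with $x\in A$ and $y,z\in B$. In particular, a set $A$ contains at least $p^2T(A,A)$ solutions.

Enlarging $A$ or $B$ cannot decrease $T(A,B)$. Also, since $0\le R_B\le1$,
\begin{equation}\label{size}
|A|\ge p\,T(A,B).
\end{equation}
The two conditions on $x$ described in the introduction are measured jointly by
\[
S(B)=\E_x\,R_B(x^\alpha)\,R_B(x^\gamma-x^\beta).
\]

\section{Proof of main theorem}\label{sec:main}
The first lemma says that $S(B)$ is large whenever $B$ is dense. The second uses this to produce a monochromatic set from $B$.

\begin{lem}[Correlation lemma]\label{lem:corr}
If $p>K$ and $B\subset\fp$, then
\[
S(B)\ge\Big(\frac{|B|}{Kp}\Big)^4-2p^{-1/2^{K-1}}.
\]
\end{lem}

\begin{lem}[Focusing lemma]\label{lem:focus}
Given an $r$-colouring of $\fp$ and a set $B\subset\fp$, there is a monochromatic set $C\subset\fp$ such that
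\begin{enumerate}[(i)]
\item $T(C,B)\ge S(B)/r$;
\item $R_C\le R_B$ pointwise.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
\delta_j=(2rK^4)^{-5^j}\quad(0\le j\le r),\qquad p_0=(2/\delta_r)^{2^{K-1}}.
\]
Suppose first that $p\ge p_0$, so that $p>K$ and $2p^{-1/2^{K-1}}\le\delta_r$.

Let $B_0$ be a largest colour class. For $0\le j<r$, let $B_{j+1}$ be the monochromatic set obtained by applying Lemma \ref{lem:focus} to $B_j$. By part (ii) of that lemma,
\begin{equation}\label{chain}
R_{B_0}\ge R_{B_1}\ge\dots\ge R_{B_r}.
\end{equation}
We have $|B_0|\ge p/r\ge\delta_0p$. If $j<r$ and $|B_j|\ge\delta_jp$, then part (i) and Lemma \ref{lem:corr} give
\begin{equation}\label{step}
T(B_{j+1},B_j)\ge\frac1r\Big(\frac{\delta_j^4}{K^4}-\delta_r\Big)\ge2\delta_0\delta_j^4-\delta_r\ge\delta_{j+1},
\end{equation}
because $\delta_0\delta_j^4\ge\delta_j^5=\delta_{j+1}\ge\delta_r$. Hence $|B_{j+1}|\ge\delta_{j+1}p$ by \eqref{size}. By induction, \eqref{step} holds for all $0\le j<r$.

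Two of the $r+1$ sets $B_0,\dots,B_r$ lie in the same colour class $A$, say $B_j$ and $B_k$ with $j<k$. By \eqref{chain} we have $R_{B_j}\ge R_{B_{k-1}}$, and so
\[
T(A,A)\ge T(B_k,B_j)\ge T(B_k,B_{k-1})\ge\delta_k\ge\delta_r.
\]
Thus $A$ contains at least $\delta_rp^2\ge p_0^{-2}p^2$ solutions to \eqref{fermat}.

If $p<p_0$, then the monochromatic solution $(0,0,0)$ already gives a count of at least $1\ge p_0^{-2}p^2$. Since $p_0^{-2}=(\delta_r/2)^{2^K}\ge(4rK^4)^{-2^K5^r}$, the theorem holds for every $p$ with the constant \eqref{constant}.
\end{proof}

\section{Correlation lemma}\label{sec:corr}
We need Weyl's classical estimate for exponential sums, and include its proof.

\begin{lem}\label{lem:weyl}
If $P\in\fp[X]$ has degree $d$ with $1\le d<p$, then
\[
|\E_x\,e_p(P(x))|\le2p^{-1/2^{d-1}}.
\]
\end{lem}
\begin{proof}
The average vanishes when $d=1$. If $2\le d<p$ and $h\ne0$, then $P(X+h)-P(X)$ has degree exactly $d-1$. By induction,
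\[
|\E_x\,e_p(P(x))|^2=\E_h\E_x\,e_p\big(P(x+h)-P(x)\big)\le\frac1p+2p^{-1/2^{d-2}}\le4p^{-1/2^{d-2}}.\qedhere
\]
\end{proof}

Such estimates are routinely applied to functions whose Fourier coefficients have bounded absolute sum, as in \cite[Lemma 3.3]{lindqvist} and \cite[Lemma 4.1]{clm}. The function $R_B$ is a convolution, so it has this property for every $B$. This is why no regularity lemma is needed.

\begin{proof}[Proof of Lemma \ref{lem:corr}]
Write $R=R_B$ and $\eta=2p^{-1/2^{K-1}}$. From \eqref{R} we have $\hat R(\xi)=\hat{1_{B^{(\beta)}}}(-\xi)\,\hat{1_{B^{(\gamma)}}}(\xi)$, so Cauchy--Schwarz and Parseval give
\begin{equation}\label{l1}
\sum_\xi|\hat R(\xi)|\le1.
\end{equation}
The maps $x\mapsto x^\beta$ and $x\mapsto x^\gamma$ are at most $K$-to-one, so
\[
\rho\coloneqq\hat R(0)=\frac{|B^{(\beta)}|\,|B^{(\gamma)}|}{p^2}\ge\Big(\frac{|B|}{Kp}\Big)^2.
\]
It is therefore enough to show that $S(B)\ge\rho^2-\eta$.

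Suppose that $\beta\ne\gamma$. By Fourier inversion,
\[
S(B)=\sum_{\xi,\zeta}\hat R(\xi)\hat R(\zeta)\,\E_x\,e_p\big(\xi x^\alpha+\zeta x^\gamma-\zeta x^\beta\big).
\]
The term $\xi=\zeta=0$ equals $\rho^2$. In every other term the polynomial $\xi X^\alpha+\zeta X^\gamma-\zeta X^\beta$ has degree between $1$ and $K$. This is clear if $\zeta=0$, and if $\zeta\ne0$ then $\xi X^\alpha$ can cancel at most one of the other two monomials. By Lemma \ref{lem:weyl} and \eqref{l1}, the sum of these terms is at most $\eta$ in absolute value.

If $\beta=\gamma$, then $R(x^\gamma-x^\beta)=R(0)=|B^{(\beta)}|/p\ge\rho$ for all $x$. Expanding the remaining factor in the same way gives
\[
S(B)\ge\rho\,\E_xR(x^\alpha)=\rho\sum_\xi\hat R(\xi)\,\E_x\,e_p(\xi x^\alpha)\ge\rho(\rho-\eta)\ge\rho^2-\eta.\qedhere
\]
\end{proof}

\section{Focusing lemma}\label{sec:focus}
\begin{proof}[Proof of Lemma \ref{lem:focus}]
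Let $A_1,\dots,A_r$ be the colour classes, and for $s\in\fp$ put
\[
D_s=\big\{x\in\fp:\ x^\beta+s\in B^{(\beta)},\ x^\gamma+s\in B^{(\gamma)}\big\}.
\]
Substituting $u=x^\beta+s$ in \eqref{R} shows that $R_B(x^\gamma-x^\beta)=\E_s1_{D_s}(x)$. Hence
\[
S(B)=\E_s\,T(D_s,B)=\E_s\sum_{i=1}^rT(D_s\cap A_i,B).
\]
We may therefore choose $s$ and $i$ so that $C=D_s\cap A_i$ satisfies (i).

Since $C\subset D_s$, we have $C^{(\beta)}+s\subset B^{(\beta)}$ and $C^{(\gamma)}+s\subset B^{(\gamma)}$. Thus, for every $t$,
\[
R_C(t)\le\E_u\,1_{B^{(\beta)}}(u+s)\,1_{B^{(\gamma)}}(u+s+t)=R_B(t),
\]
which is (ii).
\end{proof}

\begin{remark}
Let $f,g,h\in\fp[X]$ be nonzero polynomials of degree at most $K$ with zero constant term. Suppose that either $g=h$, or $f$ and $h-g$ are linearly independent over $\fp$. Replacing $x^\alpha,x^\beta,x^\gamma$ by $f(x),g(x),h(x)$ throughout, the same proof gives Theorem \ref{thm:main} for the equation $f(x)+g(y)=h(z)$, with the same constant $(4rK^4)^{-2^K5^r}$.
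\end{remark}

\end{document}
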